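\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof for the fractional Calder\'on problem]{A short proof of
uniqueness in the fractional anisotropic Calder\'on problem on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feizmohammadi, Ghosh, Krupchyk, and
Uhlmann that a closed connected Riemannian manifold is determined by the local
source--to--solution map of its fractional Laplacian. The Weierstrass
approximation theorem leads directly from the data to the wave equation, and the
Stone--Weierstrass theorem then produces the isometry. No heat kernel and no
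uniqueness theorem for an inverse problem is used. We also derive the unique
continuation property of waves that is needed from the classical elliptic
Carleman estimate, so that the argument rests on textbook results alone.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The anisotropic Calder\'on problem asks whether a compact Riemannian manifold with
boundary can be recovered from the boundary Cauchy data of its harmonic functions.
This is possible for surfaces, up to a conformal factor, and for real-analytic
manifolds of higher dimension, see \cite{LeeU}, \cite{LasU}. A solution for smooth
metrics was recently announced in \cite{OAI}. A nonlocal counterpart of the
problem, posed on closed manifolds, was solved by Feizmohammadi, Ghosh, Krupchyk,
and Uhlmann \cite{FGKU}. The aim of this note is to give a simpler proof of their
theorem.

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension
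$n\ge 2$, with distance $d$ and open balls $B(x,r)$. Functions are real-valued
unless stated otherwise, and $(\cdot,\cdot)$ is the $L^2$ inner product. Let
$0=\lambda_0<\lambda_1<\dots$ be the distinct eigenvalues of $P=-\Delta_g$, with
eigenprojections $\pi_k$, and set $P^\beta=\sum_{k\ge1}\lambda_k^\beta\pi_k$ for
$\beta\ne0$. Given $\alpha\in(0,1)$ and an open nonempty set $\OO\subset M$, the
local source--to--solution map of the equation $P^\alpha u=f$ is
\[
L_{M,g,\OO}f=(P^{-\alpha}f)|_{\OO},\qquad f\in C_0^\infty(\OO),\quad (f,1)=0.
\]

\begin{thm}[\cite{FGKU}]
\label{thm_main}
Let $\alpha\in(0,1)$, and let $(M_j,g_j)$, $j=1,2$, be smooth closed connected
Riemannian manifolds of dimension $n\ge2$ having a common open nonempty subset
$\OO$, on which $g_1=g_2=:g$. Suppose that
\begin{equation}
\label{eq_data}
L_{M_1,g_1,\OO}f=L_{M_2,g_2,\OO}f
\end{equation}
whenever $f\in C_0^\infty(\OO)$ and $(f,1)=0$. Then there is a diffeomorphism
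$\Phi:M_1\to M_2$ with $\Phi^*g_2=g_1$ and $\Phi|_\OO=\mathrm{Id}$.
\end{thm}

\begin{rem}
The property $\Phi|_\OO=\mathrm{Id}$ is obtained for small $\OO$ in
\cite[Corollary 1.2]{FGKU}, and for general $\OO$ see \cite{FGKRSU}, \cite{FKU}.
\end{rem}

Inverse problems for the fractional Laplacian go back to \cite{GSU}, and Theorem
\ref{thm_main} was first proved under a Gevrey assumption on $(\OO,g)$ in
\cite{F}. The proof in \cite{FGKU} recovers the heat kernel on $\OO$ by means of
Gaussian bounds, a moment problem on a half-line, and parabolic unique
continuation. It then inverts Kannai's transmutation formula to reach the wave
equation, and concludes by quoting \cite[Theorem 2]{HLOS}. That result is proved by
the boundary control method of \cite{B87}, \cite{BK}, and depends on Tataru's
unique continuation theorem \cite{T}. Later proofs modify the passage to the wave
equation, using the Davies--Gaffney estimate \cite{CO}, the Caffarelli--Silvestre
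extension \cite{Ru}, or heat estimates derived from finite speed of propagation
\cite{FKU}. Each of them recovers a heat or Poisson kernel first, and ends by
quoting a geometric uniqueness theorem of the same type.

We now outline our argument, which uses only the wave propagator
$C(t)=\cos(t\sqrt P)$, $t\in\R$. An index $j$ indicates that an object belongs to
$(M_j,g_j)$. For $f,h\in C_0^\infty(\OO)$, the difference
$(C_1(t)f,h)-(C_2(t)f,h)$ vanishes for small $t$, because the wave has not yet left
$\OO$. As a function of $t^{-2}$ it therefore has bounded support. The hypothesis
\eqref{eq_data} says that its moments with respect to a fixed weight vanish, so it
is zero by the Weierstrass theorem. This reduces Theorem \ref{thm_main} to the
following version of \cite[Theorem 2]{HLOS} for closed manifolds, which we prove
directly.

\begin{thm}
\label{thm_wave}
Let $(M_j,g_j)$ and $\OO$ be as in Theorem \ref{thm_main}, and suppose, in place
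of \eqref{eq_data}, that
\begin{equation}
\label{eq_wave}
(C_1(t)f,h)=(C_2(t)f,h),\qquad t\in\R,\quad f,h\in C_0^\infty(\OO).
\end{equation}
Then the conclusion of Theorem \ref{thm_main} holds.
\end{thm}

The point is that $C_1(t)f\mapsto C_2(t)f$ extends to a unitary operator which
intertwines the Laplacians, and also the operators of multiplication by the
distance to any point of $\OO$. Such an operator is multiplicative, and hence comes
from an isometry. There is no need to determine cut times, to build charts, or to
solve for the metric in coordinates. To obtain the intertwining of distances we use
the following form of Tataru's theorem \cite{T}, see also \cite{LL}. Here and below
$V_r=\{y\in M: d(y,V)<r\}$.

\begin{thm}
\label{thm_uc}
Let $V\subset M$ be open and nonempty, let $r>0$, and let $h\in L^2(M)$. If
$C(t)h=0$ on $V$ for all $|t|<r$, then $h=0$ on $V_r$.
\end{thm}

All of the proofs mentioned above depend on this theorem. In order to leave no
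substantial step to a citation, we deduce it from the classical Carleman estimate
for the Laplacian.

\begin{rem}
The following ideas are borrowed. Generating moments from the sources
$\Delta_g^mf$ comes from \cite{F}, \cite{GU}, \cite{FGKU}. The agreement of the two
waves for small times is used in \cite[Section 2.3]{FKU} to estimate heat flows,
and waves were used to prove antilocality of square roots of elliptic operators in
\cite{M}. Blagoveshchenskii's identity \eqref{eq_inner} and the approximate
controllability \eqref{eq_control} are the basic tools of the boundary control
method. Recovering a manifold as the spectrum of the algebra generated by distance
functions is due to Belishev \cite{B09}, see also \cite{BD}, in the case of
boundary data. The last step of Section \ref{sec_wave} is in the spirit of
\cite{ABE}. The Gaussian transform of Section \ref{sec_uc} was introduced by
Robbiano \cite{Ro} and refined by H\"ormander \cite{H92}, who obtained unique
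continuation in a non-optimal time.

The contributions of this note are the direct reduction to a moment problem on a
bounded interval, the coordinate-free proof of Theorem \ref{thm_wave} assembled
from these ideas, and a choice of weight for which Robbiano's method gives the
optimal time in one step.
\end{rem}

Section \ref{sec_main} reduces Theorem \ref{thm_main} to Theorem \ref{thm_wave},
which is proved in Section \ref{sec_wave}. A reader who accepts Tataru's theorem
may stop there. Section \ref{sec_uc} proves Theorem \ref{thm_uc}.

\section{Proof of Theorem \ref{thm_main}}
\label{sec_main}

We use the following standard facts throughout, see \cite{Tay}. The operators
$C(t)$ are self-adjoint contractions on $L^2(M)$, with $C(t)1=1$ and
\begin{equation}
\label{eq_add}
2C(t)C(s)=C(t+s)+C(t-s).
\end{equation}
A function is smooth if and only if it lies in the domain of every power of $P$.
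For $f\in C^\infty(M)$, the function $u=C(t)f$ is the unique smooth solution of
$\p_t^2u=\Delta_gu$ with Cauchy data $(f,0)$ at $t=0$. It is bounded on
$\R\times M$ with all its derivatives, and the speed of propagation is finite,
\begin{equation}
\label{eq_speed}
\supp C(t)f\subset\{y\in M: d(y,\supp f)\le|t|\}.
\end{equation}

Fix $f,h\in C_0^\infty(\OO)$ and put
\[
w(t)=(C_1(t)f,h)-(C_2(t)f,h).
\]
This function is smooth and even, and it is bounded with all its derivatives. By
\eqref{eq_speed}, there is $\delta>0$ such that $C_1(t)f$ is supported in a fixed
compact subset of $\OO$ for $|t|\le\delta$. For these times it is therefore also a
solution of the wave equation on $M_2$, and so equals $C_2(t)f$. Thus
\begin{equation}
\label{eq_gap}
w(t)=0,\qquad |t|\le\delta.
\end{equation}

Let $\beta=1-\alpha\in(0,1)$. By scaling, there is $c_\beta>0$ such that
\[
\lambda^\beta=c_\beta\int_0^\infty\big(1-\cos(t\sqrt\lambda)\big)
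\frac{dt}{t^{1+2\beta}},\qquad\lambda\ge0.
\]
Since $\sum_k\lambda_k^\beta|(\pi_kf,h)|<\infty$ on each manifold, Fubini's theorem
gives
\begin{equation}
\label{eq_power}
(P_j^\beta f,h)=c_\beta\int_0^\infty\big((f,h)-(C_j(t)f,h)\big)
\frac{dt}{t^{1+2\beta}}.
\end{equation}
The source $-\Delta_gf\in C_0^\infty(\OO)$ has mean zero, and
$L_{M_j,g_j,\OO}(-\Delta_gf)=(P_j^\beta f)|_\OO$. Hence, by \eqref{eq_data}, the
left side of \eqref{eq_power} does not depend on $j$, that is,
$\int_0^\infty w(t)t^{-1-2\beta}dt=0$. Replacing $f$ by $\Delta_g^mf$ replaces $w$
by $w^{(2m)}$, and therefore
\[
\int_0^\infty w^{(2m)}(t)\,t^{-1-2\beta}\,dt=0,\qquad m=0,1,2,\dots.
\]
We integrate by parts $2m$ times. There are no boundary terms, by \eqref{eq_gap}
and the boundedness of the derivatives of $w$. With $s=t^{-2}$, we get
\[
0=\int_\delta^\infty w(t)\,t^{-1-2\beta-2m}\,dt
=\frac12\int_0^{\delta^{-2}}w(s^{-1/2})\,s^{\beta-1}\,s^m\,ds,
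\qquad m=0,1,2,\dots.
\]
So the integrable function $w(s^{-1/2})s^{\beta-1}$ annihilates all polynomials on
a bounded interval, and it vanishes by the Weierstrass theorem. Thus $w=0$, which
is \eqref{eq_wave}, and Theorem \ref{thm_main} follows from Theorem
\ref{thm_wave}. \qed

\section{Proof of Theorem \ref{thm_wave}}
\label{sec_wave}

We start with two observations on a single manifold.

\begin{lem}
\label{lem_one}
Let $V\subset M$ be open and nonempty. Then the functions $d(x,\cdot)$, $x\in V$,
separate the points of $M$, and for every $r>0$,
\begin{equation}
\label{eq_control}
\overline{\operatorname{span}}\,\{C(t)f: |t|<r,\ f\in C_0^\infty(V)\}=L^2(V_r).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $d(\cdot,y)=d(\cdot,y')$ on $V$. Take $x\in V\setminus\{y\}$, a
minimizing geodesic $\gamma$ from $x$ to $y$, and a point $z\in V\setminus\{x\}$ on
$\gamma$. Then
\[
d(x,z)+d(z,y')=d(x,z)+d(z,y)=d(x,y)=d(x,y').
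\]
Following $\gamma$ up to $z$ and then a minimizing geodesic to $y'$, we thus obtain
a shortest path, and hence a geodesic. It has the same initial segment and the same
length as $\gamma$, so $y'=y$.

The inclusion $\subset$ in \eqref{eq_control} follows from \eqref{eq_speed}. If
$h\in L^2(V_r)$ is orthogonal to the left side, then $C(t)h=0$ on $V$ for $|t|<r$
by self-adjointness, and $h=0$ by Theorem \ref{thm_uc}.
\end{proof}

\subsection{A unitary operator}
For $f,h\in C_0^\infty(\OO)$, the inner products
\begin{equation}
\label{eq_inner}
(C_j(t)f,C_j(s)h)=\tfrac12(C_j(t+s)f,h)+\tfrac12(C_j(t-s)f,h)
\end{equation}
do not depend on $j$, by \eqref{eq_wave}. The functions $C_j(t)f$ span a dense
subspace of $L^2(M_j)$, by \eqref{eq_control} with $V=\OO$ and $r$ large. Hence
there is a unitary operator $U:L^2(M_1)\to L^2(M_2)$ such that
\begin{equation}
\label{eq_U}
UC_1(t)f=C_2(t)f,\qquad t\in\R,\quad f\in C_0^\infty(\OO).
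\end{equation}
By \eqref{eq_add} and density, $UC_1(t)=C_2(t)U$. Moreover $U1=1$, since
\[
(U1,C_2(t)f)=(1,C_1(t)f)=(1,f)=(1,C_2(t)f).
\]

\subsection{The operator is multiplicative}
Let $x\in\OO$ and $R>0$. For small $\varepsilon\in(0,R)$, the balls
$B_j(x,\varepsilon)$, $j=1,2$, are the same subset $V$ of $\OO$, and its
$(R-\varepsilon)$-neighborhood in $M_j$ is $B_j(x,R)$. By \eqref{eq_control} and
\eqref{eq_U}, $U$ maps $L^2(B_1(x,R))$ onto $L^2(B_2(x,R))$. It therefore
intertwines the orthogonal projections onto these spaces, which are the
multiplications by $1_{B_j(x,R)}$. As
$d_j(x,\cdot)=\int_0^\infty(1-1_{B_j(x,R)})\,dR$, integration in $R$ gives
\begin{equation}
\label{eq_dist}
U\big(d_1(x,\cdot)h\big)=d_2(x,\cdot)\,Uh,\qquad x\in\OO,\quad h\in L^2(M_1).
\end{equation}

Let $\mathcal A$ be the set of $a\in C^0(M_1)$ for which there is $b\in C^0(M_2)$
with $U(ah)=b\,Uh$ for all $h\in L^2(M_1)$. This is an algebra containing the
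constants. It is closed, because comparing operator norms gives
$\|b\|_{L^\infty}=\|a\|_{L^\infty}$. It separates points, by \eqref{eq_dist} and
Lemma \ref{lem_one}. By the Stone--Weierstrass theorem, $\mathcal A=C^0(M_1)$.

Taking $h=1$ shows that $b=Ua$. Thus $U$ maps $C^0(M_1)$ multiplicatively into
$C^0(M_2)$, and it is onto, since the same argument applies to $U^{-1}$. An
isomorphism between the algebras of continuous functions on two compact Hausdorff
spaces is the composition with a homeomorphism \cite[Section IV.6]{DS}. So there is
a homeomorphism $\Phi:M_1\to M_2$ with
\[
U^{-1}b=b\circ\Phi,\qquad b\in C^0(M_2).
\]

\subsection{The homeomorphism is an isometry}
If $P_1\varphi=\lambda\varphi$, then
$C_2(t)U\varphi=\cos(t\sqrt\lambda)U\varphi$ for all $t$, and so
$P_2U\varphi=\lambda U\varphi$. Hence $UP_1U^{-1}=P_2$. In particular, $U$ matches
the domains of all powers of $P_1$ and $P_2$, and maps $C^\infty(M_1)$ onto
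$C^\infty(M_2)$. It follows that $\Phi$ is a diffeomorphism and that
\[
\Delta_{g_1}(b\circ\Phi)=(\Delta_{g_2}b)\circ\Phi,\qquad b\in C^\infty(M_2).
\]
Comparing principal symbols, we get $\Phi^*g_2=g_1$. Finally, \eqref{eq_U} at $t=0$
reads $f\circ\Phi=f$ for all $f\in C_0^\infty(\OO)$, so that $\Phi(x)=x$ for
$x\in\OO$. \qed

\section{Proof of Theorem \ref{thm_uc}}
\label{sec_uc}

Give $\R_s\times M$ the product metric, with Laplacian $\Delta=\p_s^2+\Delta_g$. We
write $\lesssim$ for inequalities that hold for all large $\tau$, up to a constant
independent of $\tau$. We need H\"ormander's elliptic Carleman estimate
\cite[Theorem 8.3.1]{H63} in the following weak form. \emph{Let $\varphi$ be smooth
and real near a point $p$, with $\nabla\varphi(p)\ne0$, and let
$e=\nabla\varphi(p)/|\nabla\varphi(p)|$. Assume that the Hessian of $\varphi$ at
$p$ satisfies
\begin{equation}
\label{eq_hess}
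\nabla^2\varphi(e,e)+\nabla^2\varphi(\zeta,\zeta)>0
\quad\text{for all unit vectors }\zeta\perp e.
\end{equation}
Then for a sufficiently small neighborhood $W$ of $p$, uniformly in
$w\in C_0^\infty(W;\mathbb C)$,}
\begin{equation}
\label{eq_carl}
\|e^{\tau\varphi}w\|_{L^2}\lesssim\|e^{\tau\varphi}\Delta w\|_{L^2}.
\end{equation}
Here \eqref{eq_hess} is H\"ormander's bracket condition, written in normal
coordinates at $p$. We also recall a classical property of the Laplace transform.

\begin{lem}
\label{lem_laplace}
Let $e^{-\sigma}F(\sigma)\in L^1(0,\infty)$ and $b>0$. If
$|\int_0^\infty e^{-\tau\sigma}F(\sigma)\,d\sigma|\lesssim e^{-\tau b}$, then $F=0$
almost everywhere on $(0,b)$.
\end{lem}

\begin{proof}
The entire function $G(z)=\int_0^be^{z(b-\sigma)}F(\sigma)\,d\sigma$ has
exponential type. It is bounded for $\operatorname{Re}z\le0$ and, by the
hypothesis, for $z>0$. By the Phragm\'en--Lindel\"of principle in the two remaining
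quadrants it is bounded, hence constant. Letting $z\to-\infty$ gives $G=0$, and the
claim follows from the injectivity of the Fourier transform.
\end{proof}

It suffices to prove Theorem \ref{thm_uc} for smooth $h$. Indeed, let
$\rho\in C_0^\infty(-1,1)$ be even with integral one. Then
$h_\eta=\int\rho(\sigma)C(\eta\sigma)h\,d\sigma=\widehat\rho(\eta\sqrt P)h$ is
smooth and tends to $h$ in $L^2$ as $\eta\downarrow0$, while $C(t)h_\eta=0$ on $V$
for $|t|<r-\eta$ by \eqref{eq_add}.

Let then $h$ be smooth, $u(t,\cdot)=C(t)h$, and $S=\supp u\subset\R\times M$.
Suppose, for a contradiction, that $(0,y_1)\in S$, where $d(x,y_1)<r$ for some
$x\in V$. Fix $c>1$ with $c^2d(x,y_1)<r$, and fix $\varepsilon>0$, smaller than the
injectivity radius, with $B(x,\varepsilon)\subset V$.

\subsection{Choice of the weight}
Put
\[
\ell(t,y)=|t|/c+c\,d(x,y),\qquad \ell_0=\min_S\ell\le\ell(0,y_1)<r/c,
\]
and let $0<\delta<r/c-\ell_0$ be small. Doubling the time variable, as in the
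theory of viscosity solutions, we maximize
\[
\big(\ell_0+\delta-\ell(t',y)\big)_+^2-(t-t')^2
\qquad\text{over }t'\in\R,\ (t,y)\in S.
\]
The set where this continuous function is $\ge\delta^2$ is compact and nonempty. So
the maximum $\mu>0$ is attained, say at $t'=a$ and $(t_0,y_0)\in S$. Then
$T_0:=\ell_0+\delta-\ell(a,y_0)>|t_0-a|$, and consequently
\[
\ell_0\le\ell(t_0,y_0)\le\ell(a,y_0)+T_0/c=\ell_0+\delta-(1-1/c)T_0<r/c.
\]
This shows that
\begin{equation}
\label{eq_T0}
0<T_0\le c\delta/(c-1),
\end{equation}
and also that $|t_0|<r$. As $u=0$ on $(-r,r)\times V$, we must have
$d(x,y_0)\ge\varepsilon$.

We avoid the cut locus of $x$ by Calabi's device \cite{C}. Let $z$ be the point at
distance $\varepsilon$ from $y_0$ on a minimizing geodesic from $y_0$ to $x$, and
set
\[
T(y)=\ell_0+\delta-|a|/c-c\,d(x,z)-c\,d(z,y).
\]
Then $T(y)\le\ell_0+\delta-\ell(a,y)$ and $T(y_0)=T_0$. Near $y_0$, the function
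$T$ is smooth and positive, with $|\nabla T|=c$. By compactness of $M$, we have
$|\nabla^2T(y_0)|\le K$, where $K$ depends only on $(M,g)$, $c$, and $\varepsilon$.
The definition of $\mu$ gives
\begin{equation}
\label{eq_touch}
(t-a)^2\ge T(y)^2-\mu\qquad\text{for }(t,y)\in S,\ y\text{ near }y_0,
\end{equation}
with equality at $(t_0,y_0)$.

Let $\psi(s,y)=T(y)^2-\mu-s^2$ and $p=(0,y_0)$. At $p$ we have $\psi=(t_0-a)^2$,
$\nabla\psi=2T_0\nabla T\ne0$, and
$\frac12\nabla^2\psi=dT\otimes dT-ds\otimes ds+T_0\nabla^2T$. Hence, for
$e=\nabla T/c$ and any unit vector $\zeta$,
\[
\nabla^2\psi(e,e)+\nabla^2\psi(\zeta,\zeta)\ge2(c^2-1-2KT_0).
\]
In view of \eqref{eq_T0}, we may fix $\delta$ so small that the right side is
positive. Then, for a small fixed $\kappa>0$, condition \eqref{eq_hess} holds for
\[
\varphi(s,y)=\psi(s,y)-\kappa\big(s^2+d(y,y_0)^2\big).
\]

\subsection{The Gaussian transform}
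Consider the complex-valued functions
\[
v_\tau(s,y)=\int_\R e^{-\tau(t-a-is)^2}u(t,y)\,dt,\qquad\tau\ge1.
\]
Two integrations by parts in $t$ and the wave equation give $\Delta v_\tau=0$. If
$(t,y)\in S$ and $y$ is near $y_0$, then by \eqref{eq_touch},
\[
|e^{-\tau(t-a-is)^2}|=e^{\tau s^2-\tau(t-a)^2}
\le e^{\tau s^2-(\tau-1)(T(y)^2-\mu)}\,e^{-(t-a)^2}.
\]
Since $u$ and its derivatives are bounded and supported in $S$, it follows that
\begin{equation}
\label{eq_v}
|v_\tau|+|\nabla v_\tau|\lesssim\tau e^{-\tau\psi}\qquad\text{near }p.
\end{equation}

Take a neighborhood $W$ of $p$ in which \eqref{eq_carl} and \eqref{eq_v} hold, and
$\chi\in C_0^\infty(W)$ equal to $1$ near $p$. On $\supp\nabla\chi$ we have
$\psi-\varphi\ge3\gamma$ for some $\gamma>0$. Therefore
\[
\|e^{\tau\varphi}\chi v_\tau\|_{L^2}
\lesssim\|e^{\tau\varphi}[\Delta,\chi]v_\tau\|_{L^2}
\lesssim\tau e^{-3\gamma\tau}\lesssim e^{-2\gamma\tau}.
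\]
On a smaller neighborhood $W'$ of $p$ we have $\chi=1$ and
$\varphi\ge(t_0-a)^2-\gamma$. Thus
\[
\|v_\tau\|_{L^2(W')}\lesssim e^{-\tau b},\qquad b=(t_0-a)^2+\gamma.
\]
By interior estimates for harmonic functions, the same bound holds for
$v_\tau(0,y)$ and $\p_sv_\tau(0,y)$, for all $y$ near $y_0$. Writing
$u_\pm(\sigma)=u(a\pm\sqrt\sigma,y)$, we have
\[
v_\tau(0,y)=\int_0^\infty e^{-\tau\sigma}\,\frac{u_++u_-}{2\sqrt\sigma}\,d\sigma,
\qquad
\p_sv_\tau(0,y)=i\tau\int_0^\infty e^{-\tau\sigma}(u_+-u_-)\,d\sigma.
\]
Lemma \ref{lem_laplace} now gives $u_\pm=0$ on $(0,b)$. In other words, $u(t,y)=0$
when $(t-a)^2<b$ and $y$ is near $y_0$. These points form a neighborhood of
$(t_0,y_0)$, which contradicts $(t_0,y_0)\in S$. \qed

\end{document}
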